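\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\pf}{\noindent\textbf{Proof} }
\newcommand{\eop}{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{Every Part of a Fair Lottery:\\ Consistent Random Rationing and Apportionment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all random rules for dividing identical indivisible units that are consistent and resource monotone. Such a rule serves units in a fixed order of priority. At each priority level shared by three or more agents, it breaks ties either by a Luce lottery or by a P\'olya urn that hands out lumps of equal size. No symmetry, positivity or composition axiom is assumed.

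The result extends the coherence theorem of Balinski and Young to lotteries. It also implies that the only consistent, monotone, homogeneous and unbiased way to apportion seats is to raffle them in blocks.
\end{abstract}

\section{Introduction}

Balinski and Young sum up a central axiom of apportionment theory in one line:\footnote{Balinski and Young (1982, p.~141).}

\begin{quote}
``An inherent principle of any fair division is that every part of a fair division should be fair.''
\end{quote}

The formal version of this maxim is called \emph{consistency}, or \emph{coherence}: if some agents leave with their awards, the rule divides what remains as it did before. For deterministic rules its implications are well understood. With mild additional requirements, it yields the rank-index methods of apportionment and the parametric rules of rationing.\footnote{See Balinski and Young (1982) and Young (1987, 1994).}

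When the units are indivisible, however, a rule that names a single outcome cannot always treat equal claims equally. This has led to the study of random rules, both in rationing and in apportionment. The characterizations of consistent random rules that we know of add strong requirements, such as composition axioms or independence of transfers.\footnote{See Moulin (2002) and Moulin and Stong (2002, 2003). Section \ref{sect:lit} has the details.} The basic question is which lotteries are consistent and do not hurt anyone when there is more to divide. To our knowledge it has remained open, even for anonymous rules.

We answer it in full. A random rule is consistent and resource monotone if and only if:

\begin{enumerate}
\item it ranks, once and for all, the units that the agents may receive, and never serves a unit before one of strictly higher rank;

\item it breaks ties within each rank by a monotone two-person rule, by a monotone Luce lottery, or by a P\'olya urn that awards lumps of a fixed size.
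\end{enumerate}

The last case is perhaps the least expected. A consistent rule may refuse to spread units among tied agents and give them out, say, three at a time. But once three agents are tied, the two axioms force all lumps to have the same size and to be drawn from an urn with linear reinforcement.

\section{Preliminaries}

\subsection{Random allocation rules}

Let $\mathcal{C}$ be a nonempty set of \emph{claimants}. A claimant is an agent together with a possible description of that agent's claim. Each claimant $a$ has a \emph{name}, which identifies the agent, and a \emph{capacity} $c_a\in\{1,2,\dots,\infty\}$. Claimants with different names are \emph{rivals}. A \emph{group} is a nonempty finite set of pairwise rivals.

There are two leading examples. In both, $I$ is a set of names, a claimant is a pair $a=(i,v)$ with $i\in I$, and we write $v_a=v$.

\begin{itemize}
\item In \emph{claims problems}, $v$ is any positive integer and $c_a=v$.
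\item In \emph{apportionment problems}, $v$ is any positive real number, the population, and $c_a=\infty$.
\end{itemize}

An \emph{allocation} for a group $A$ is a vector $x=(x_a)_{a\in A}$ of integer \emph{awards} with $0\le x_a\le c_a$. Its \emph{total} is $|x|=\sum_a x_a$, and $x_B$ is its restriction to $B\subseteq A$. An integer $h\geq 0$ is \emph{feasible} for $A$ if $h\le\sum_{a\in A}c_a$.

\begin{definition}
A \emph{random allocation rule} $p$ assigns to each group $A$ and each feasible $h$ a probability $p_{A,h}$ on the allocations for $A$ with total $h$.
\end{definition}

We abbreviate $p_{A,|x|}(x)$ to $p_A(x)$, and call $x$ \emph{admissible} if $p_A(x)>0$.

\subsection{The axioms}

\noindent\textbf{Consistency} \emph{For all groups $B\subseteq A$ and all allocations $x$ for $A$,}
\begin{equation}
p_A(x)=p_B(x_B)\; p_{A,|x|}\left(\{y: y_{A\setminus B}=x_{A\setminus B}\}\right). \tag{CON}
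\end{equation}

In words, given what the agents outside $B$ have received, the lottery faced by $B$ is the one that the rule prescribes for the remaining units. When all capacities and the total equal $1$, this is the Choice Axiom of Luce (1959), without positivity.\bigskip

\noindent\textbf{Resource Monotonicity} \emph{For all groups $A$, all $a\in A$ and all $k$, the probability $p_{A,h}(x_a\ge k)$ is nondecreasing in $h$.}\bigskip

This is the stochastic form of house monotonicity, which rules out the Alabama paradox. We speak of \emph{Bilateral Monotonicity} when it is imposed only on groups with two members.

\section{Main result}

A \emph{unit} is a pair $(a,k)$ with $k$ an integer and $1\le k\le c_a$. An allocation $x$ \emph{serves} it if $x_a\ge k$. A \emph{priority} is a complete and transitive relation $\unrhd$ on units such that $(a,k)\unrhd(a,k+1)$ whenever both units exist. Its indifference classes are called \emph{levels}.

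For a level $L$, let $\mathcal{C}_L$ be the set of claimants with a unit in $L$. The units of $a\in\mathcal{C}_L$ that lie in $L$ are consecutive, and we denote their number by $c_a^L$. A \emph{tie-breaking rule} for $L$ is a random allocation rule $p^L$ on $\mathcal{C}_L$ with capacities $c_a^L$.

Given a group $A$ and a feasible $h\ge1$, list the first $h$ units of the members of $A$ in decreasing order of priority. The level of the last one is the \emph{marginal level}. It does not depend on how ties are listed.

\begin{definition}
The \emph{priority composition} of $\unrhd$ and $\{p^L\}$ is the rule that serves all units of the group above the marginal level $L$, serves none below it, and divides the rest of the $h$ units among $A\cap\mathcal{C}_L$ according to $p^L$.
\end{definition}

Three kinds of rules will serve as tie-breakers. In describing them, we drop the superscript $L$ from the capacities.\bigskip

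\noindent\textbf{Two-person rules} The claimants have at most two names in all, and the rule is any resource monotone rule.\bigskip

\noindent\textbf{Monotone Luce lotteries} Each claimant has weights $f_a(j)>0$ for $0\le j\le c_a$, and
\begin{equation}
p_{A,h}(x)=\frac{\prod_{a\in A}f_a(x_a)}{\sum_{|y|=h}\prod_{a\in A}f_a(y_a)}. \tag{LL}\label{eq:LL}
\end{equation}
For all rivals $a,b$ and all $k$, the weights are required to make
\begin{equation}
\frac{\sum_{j\ge k}f_a(j)f_b(h-j)}{\sum_{j\geq 0}f_a(j)f_b(h-j)} \tag{PM}\label{eq:PM}
\end{equation}
nondecreasing in the feasible total $h$. Weights outside their range are taken to be $0$.\bigskip

\noindent\textbf{Lumpy P\'olya urns} There are a lump size $q\in\{2,3,\dots,\infty\}$, numbers $\alpha_a>0$ and a real number $\beta$. The units are handed out in successive lumps of $q$, and the last lump is cut short when the $h$ units run out. Each lump goes to $a$ with probability proportional to
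\begin{equation}
\alpha_a+\beta j_a, \tag{PU}
\end{equation}
where $j_a$ is the number of lumps that $a$ already holds. One of the following holds:

\begin{itemize}
\item $\beta\ge0$ and all capacities are infinite;
\item $\beta<0$, $q$ is finite, each $\alpha_a/|\beta|$ is an integer, and $c_a=q\alpha_a/|\beta|$.
\end{itemize}

\noindent When $q=\infty$, a single draw decides who receives everything.

\begin{theorem}\label{thm:main}
The following conditions are equivalent for a random allocation rule $p$:
\begin{enumerate}
\item[(i)] $p$ satisfies Consistency and Resource Monotonicity;
\item[(ii)] $p$ satisfies Consistency and Bilateral Monotonicity;
\item[(iii)] $p$ is a priority composition in which each tie-breaking rule is a two-person rule, a monotone Luce lottery, or a lumpy P\'olya urn.
\end{enumerate}
\end{theorem}

The theorem makes no assumption on $\mathcal{C}$. In particular, the set of agents may be finite, and agents need not have replicas. The kind of tie-breaking and the lump size may change from one level to the next.

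We draw two consequences. For the first, let $\mathcal{C}=I\times\Theta$, where the capacity of $(i,\theta)$ depends only on the \emph{type} $\theta$. A rule is \emph{anonymous} if it commutes with renamings of the agents. It is \emph{balanced} if, in every admissible allocation, the awards of two claimants of the same type differ by at most one. Balinski and Young (1982) show that anonymous, balanced and coherent apportionment methods are rank-index methods. The next result is the counterpart for lotteries. Monotonicity is now a conclusion.

\begin{proposition}\label{prop:BY}
If $|I|\ge4$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $p$ is anonymous, balanced and consistent;
\item[(ii)] there are a weak order on the pairs $(\theta,k)$, strictly decreasing in $k$, and weights $w(\theta,k)>0$ such that $p$ serves units in this order and, at the marginal level, serves a set of units of the required size with probability proportional to the product of their weights.
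\end{enumerate}
In this case, $p$ satisfies Resource Monotonicity.
\end{proposition}

The second consequence concerns the two leading examples. Write $v_A=\sum_{a\in A}v_a$. A rule is \emph{unbiased} if the expected award of each $a\in A$ is always $hv_a/v_A$. An apportionment rule is \emph{homogeneous} if multiplying all populations by the same positive number leaves the lottery unchanged.

\begin{proposition}\label{prop:unbiased}
Let $|I|\ge3$, and let $p$ be consistent, resource monotone and unbiased.
\begin{enumerate}
\item[(i)] In claims problems, $p_{A,h}(x)=\prod_{a\in A}\binom{v_a}{x_a}\big/\binom{v_A}{h}$.
\item[(ii)] In apportionment problems, every member of a group receives all $h$ seats with positive probability. If $p$ is also homogeneous, there is $q\in\{1,2,\dots,\infty\}$ such that the seats are awarded in lumps of $q$, the last one possibly shorter, by independent draws with probabilities $v_a/v_A$.
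\end{enumerate}
Conversely, the rule in (i) and the lump rules in (ii) have all the stated properties.
\end{proposition}

The case $q=1$ of (ii) is the lottery that Balinski (1993) mentions only to dismiss it.\footnote{See the passage quoted by G\"olz, Peters and Procaccia (2025, Section 1.2).} Under these axioms, it is the least risky option available. Indeed, if $s=v_a/v_A$ and there are $T$ full lumps and a remainder $r$, the award of $a$ has variance $s(1-s)(Tq^2+r^2)\ge s(1-s)h$.

\section{Remarks}

\begin{enumerate}
\item Suppose that three agents claim two units each and are served in a uniformly random order. This rule is consistent: it is the urn with $q=2$, $\alpha_a=1$ and $\beta=-1$. With claims $2,2,1$, random ordering is no longer consistent. All units are still tied, so the claim of $1$ rules out lumps. But the two large claimants never receive one unit each, so the rule is not a Luce lottery either.

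\item Condition (\ref{eq:PM}) holds when all weights are log-concave, as Efron (1965) showed. Indeed, the likelihood ratio of $x_a=j$ under $h+1$ against $h$ is proportional to $f_b(h+1-j)/f_b(h-j)$, which is then nondecreasing in $j$. If $a$ has a rival $b$ with a single unit in the level, log-concavity of $f_a$ is also necessary, because the odds against serving $b$ are proportional to $f_a(h)/f_a(h-1)$. In general it is not necessary. An ordinary P\'olya urn ($q=1$) with $0<\alpha_a<\beta$ is a monotone Luce lottery with strictly log-convex weights.

\item Two-person levels cannot be described further, since Consistency says nothing when there are only two agents. The theorem shows that a third agent in the level removes this freedom.

\item Consistency alone does not give a priority. Choosing uniformly among the maximizers of $\sum_a u(x_a)$ is consistent for every $u$. Take capacities $3$ and $(u(0),\dots,u(3))=(0,0,-1,1)$. Two claimants then share two units as $(1,1)$, while one of them takes all of three units. We do not classify such non-monotone rules, nor random divisions of a divisible resource.
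\end{enumerate}

\section{Related literature}\label{sect:lit}

The deterministic theory starts with Balinski and Young (1982) and Young (1987, 1994). Palomares, Pukelsheim and Ram\'irez (2016) revisit the coherence theorem, and Thomson (2019) surveys the field. Moulin (2000) drops symmetry under composition axioms. Priority classes with two agents already behave exceptionally in his work.

The closest papers are Moulin (2002) and Moulin and Stong (2002, 2003). The first characterizes the probabilistic rationing methods that satisfy consistency together with both upper and lower composition. They include the priority compositions of the proportional method, which is the rule in Proposition \ref{prop:unbiased}(i) and which Moulin characterizes by other axioms. Moulin and Stong (2002) obtain standards of comparison from consistency, lower composition and demand monotonicity. Moulin and Stong (2003) obtain P\'olya--Eggenberger urns, filled one unit at a time, from consistency and further axioms such as independence of transfers and order independence. These last two papers deal with random sequences of awards, whereas (CON) concerns the lottery for each fixed total, and we do not claim that the two notions of consistency coincide. Theorem \ref{thm:main} assumes no composition, demand monotonicity or transfer axiom. Mart\'inez and Moreno-Ternero (2022) characterize particular probabilistic rules.

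Randomized apportionment was proposed by Grimmett (2004). G\"olz, Peters and Procaccia (2025) construct a method that is unbiased, house monotone, and always awards each state its quota rounded up or down. By Proposition \ref{prop:unbiased}(ii), on the domain of real populations no consistent method has these properties.

For the choice of a single alternative, Cerreia-Vioglio et al.\ (2021) prove that the Choice Axiom is equivalent to maximization of a weak order followed by Luce tie-breaking. We use their technique of reading an order off the support and then building weights from odds inside each indifference class. With several units, an indifference class need not have full support, and this is where lumps arise.

Three other tools are borrowed. The argument of Lemma \ref{lem:compare} is a form of the passage from bilateral to converse consistency (see Thomson, 2019). Comparing conditioned product measures through a monotone Markov chain, as in Proposition \ref{prop:expost}, is standard for log-concave weights (see, e.g., Cator and Ferrari, 2025). The generating function identity in the proof of Proposition \ref{prop:unbiased} is familiar from characterizations by conditional moments (Bolger and Harkness, 1965).

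\appendix

\section{Proofs and related analysis}

We write $(a{:}x,\,b{:}y)$ for the allocation that gives $x$ to $a$ and $y$ to $b$, and similarly for larger groups. Two allocations for the same group are \emph{comparable} if one is at least as large as the other in every coordinate.

\subsection{Ex post monotonicity}

Resource Monotonicity concerns only the distribution of each award. We first show that, for consistent rules, even its bilateral version makes it possible to hand out the units one by one. The next lemma is immediate from (CON).

\begin{lemma}\label{lem:exchange}
Let $p$ be consistent, let $x$ be admissible for $A$, and let $B\subseteq A$ be a group. Then $x_B$ is admissible. If $z$ is admissible for $B$ and $|z|=|x_B|$, then $y=(z,x_{A\setminus B})$ is admissible and
\[
\frac{p_A(y)}{p_A(x)}=\frac{p_B(z)}{p_B(x_B)}.
\]
\end{lemma}

When $B$ has two members, we call the passage from $x$ to $y$ an \emph{exchange}.

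In the rest of this subsection, $p$ satisfies Consistency and Bilateral Monotonicity. Fix rivals $a,b$ and, for $\tau\in(0,1)$, put
\[
\xi_h(\tau)=\min\{k: p_{\{a,b\},h}(x_a\le k)\ge\tau\},\qquad Z_h=(\xi_h,\,h-\xi_h).
\]
Monotonicity for $a$ gives $\xi_h\le\xi_{h+1}$. Monotonicity for $b$ gives
\[
p_{\{a,b\},h}(x_a\le k)\le p_{\{a,b\},h+1}(x_a\le k+1),
\]
and so $\xi_{h+1}\le\xi_h+1$. Hence $Z_h(\tau)$ is nondecreasing in $h$. It is always admissible, and it has law $p_{\{a,b\},h}$ when $\tau$ is uniform. In particular, an admissible allocation for a pair is comparable with some admissible allocation of each feasible total.

\begin{lemma}\label{lem:compare}
Let $x$ be an allocation for $A$.
\begin{enumerate}
\item[(a)] If the restriction of $x$ to every pair is admissible, then $x$ is admissible.
\item[(b)] If $x$ and $y$ are admissible for $A$ and $|x|=|y|$, a sequence of exchanges leads from $y$ to $x$.
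\item[(c)] If $x$ is admissible and $h$ is feasible, some admissible allocation with total $h$ is comparable with $x$.
\end{enumerate}
\end{lemma}

\pf In all three cases, the restrictions of $x$ to pairs are admissible. It is enough to show that any admissible $y$ can be made comparable with $x$ by exchanges, since comparable allocations with equal totals coincide.

If $y$ is not comparable with $x$, choose $a,b$ with $y_a<x_a$ and $y_b>x_b$. There is an admissible $z$ for $\{a,b\}$ that has total $y_a+y_b$ and is comparable with $(x_a,x_b)$. Its $\ell^1$ distance from $(x_a,x_b)$ is
\[
|(y_a-x_a)+(y_b-x_b)|<|y_a-x_a|+|y_b-x_b|.
\]
Exchanging $(y_a,y_b)$ for $z$ thus brings $y$ strictly closer to $x$. This can happen only finitely many times.\eop

We refer to the use of (c) as \emph{moving up} or \emph{moving down} from $x$.

\begin{proposition}\label{prop:expost}
For every group $A$, there is a random sequence $X_0\le X_1\le\cdots$, indexed by the feasible totals, such that $X_h$ has law $p_{A,h}$.
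\end{proposition}

\pf We may assume $|A|\ge2$. Let $h+1$ be feasible. Consider the pairs $(x,y)$ of admissible allocations with $x\le y$, $|x|=h$ and $|y|=h+1$. They form a finite set, which is nonempty by Lemma \ref{lem:compare}(c).

Define a Markov chain on this set as follows. Choose $\{a,b\}\subseteq A$ uniformly and draw a uniform $\tau$. Replace $(x_a,x_b)$ by $Z_{x_a+x_b}(\tau)$ and $(y_a,y_b)$ by $Z_{y_a+y_b}(\tau)$. This preserves admissibility and the inequality $x\le y$.

Each of the two components is itself a Markov chain, which is irreducible by Lemma \ref{lem:compare}(b). By Consistency, their stationary laws are $p_{A,h}$ and $p_{A,h+1}$. So any stationary law of the joint chain is a coupling of these two laws under which $x\le y$. Using these couplings as successive transition kernels gives the sequence.\eop

\subsection{Proofs}

Until the proof of Theorem \ref{thm:main}, $p$ satisfies Consistency and Bilateral Monotonicity.

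\subsubsection*{The priority}

Let $u=(a,k)$ and $v=(b,l)$ be units of rivals. Write $u\succsim v$ if some admissible allocation for $\{a,b\}$ serves $u$ and does not serve $v$. By Lemma \ref{lem:exchange}, this holds as soon as some admissible allocation for a larger group does so. Clearly,
\begin{equation}
(a,k)\succsim(b,l)\implies(a,k')\succsim(b,l')\quad\text{for all units with } k'\le k,\ l'\ge l. \label{eq:absorb}
\end{equation}

\begin{lemma}\label{lem:shift}
Let $(a,k)\succsim(b,l)$. If $x$ is admissible, $x_a<k$ and $x_b\ge l$, then some exchange between $a$ and $b$ strictly raises $x_a$ and strictly lowers $x_b$.
\end{lemma}

\pf Take an admissible $y$ for $\{a,b\}$ with $y_a\ge k$ and $y_b<l$. Take an admissible $z$ that is comparable with $y$ and has total $x_a+x_b$. If $z\ge y$, then $z_a\ge k>x_a$. If $z\le y$, then $z_b<l\le x_b$. In both cases, exchange $(x_a,x_b)$ for $z$.\eop

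\begin{lemma}\label{lem:trans}
If the units $u,v,w$ have three different names and $u\succsim v\succsim w$, then $u\succsim w$.
\end{lemma}

\pf Let $u=(a,k)$, $v=(b,l)$ and $w=(d,n)$, and suppose that $u\succsim w$ fails. Call an admissible allocation for $\{a,b,d\}$ \emph{short} if $x_d<n$. The zero allocation is short, and every short allocation has $x_a<k$.

If a short allocation has $x_b\ge l$, Lemma \ref{lem:shift} applied to $u\succsim v$ gives a short allocation with the same total and a smaller $x_b$. By repetition, every short allocation has the same total as a short allocation with $x_b<l$. So the totals of short allocations are at most $k+l+n-3$.

Choose a short $x$ of maximal total with $x_b<l$, and move up by one unit to an admissible $y$. Since $y$ is not short, the extra unit went to $d$. Thus $y_d=n$ and $y_b<l$. Lemma \ref{lem:shift} applied to $v\succsim w$ now gives a short allocation with total $|x|+1$, a contradiction.\eop

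An allocation \emph{respects} a priority if it never serves a unit while leaving unserved a strictly higher unit of the same group. For a positive total, this happens exactly when it serves all units of the group above the marginal level and none below it.

\begin{lemma}\label{lem:priority}
There is a priority $\unrhd$ such that:
\begin{enumerate}
\item[(a)] $u\succsim v$ implies $u\unrhd v$, and every admissible allocation respects $\unrhd$;
\item[(b)] if a level contains at least three names, then $u\succsim v$ for all its units $u,v$ with different names.
\end{enumerate}
\end{lemma}

\pf Let $R$ be the reflexive and transitive closure of $\succsim$ together with the steps from $(a,k)$ to $(a,k+1)$. It induces a partial order on its indifference classes. Extend this to a linear order (Szpilrajn, 1930). We obtain a priority $\unrhd$ that contains $R$ and has the same indifference classes.

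Suppose that an admissible allocation serves $u$ and does not serve a unit $v$ of the same group. Then either $u\succsim v$, or $u$ is an earlier unit of the same claimant. In both cases $u\unrhd v$, which proves (a).

For (b), choose a unit $w$ of the level whose name differs from those of $u$ and $v$. A chain of steps leads from $u$ to $w$. It contains a $\succsim$-step, because the names differ. By (\ref{eq:absorb}), all the other steps can be absorbed into $\succsim$-steps. Take a shortest chain
\[
u=u_0\succsim u_1\succsim\dots\succsim u_s=w.
\]
Consecutive terms have different names and, by Lemma \ref{lem:trans}, no three consecutive terms have three different names. So the names alternate between those of $u$ and $w$. In the same way, there is a chain
\[
w=w_0\succsim w_1\succsim\dots\succsim w_t=v
\]
whose names alternate between those of $w$ and $v$.

The unit $w_1$ has the name of $v$. Starting from $u_s\succsim w_1$, Lemma \ref{lem:trans} gives $u_j\succsim w_1$ for $j=s-1,\dots,0$. Starting from $u\succsim w_1$, it then gives $u\succsim w_j$ for $j=2,\dots,t$. Thus $u\succsim v$.\eop

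Call a rule \emph{flat} if its claimants have at least three names and $u\succsim v$ for all units $u,v$ with different names.

\begin{lemma}\label{lem:reduce}
The rule $p$ is the priority composition of the priority of Lemma \ref{lem:priority} and of rules $p^L$ that satisfy Consistency and Bilateral Monotonicity. If $L$ contains at least three names, $p^L$ is flat.
\end{lemma}

\pf For $a\in\mathcal{C}_L$, let $m_a$ be the number of units of $a$ above $L$, which is finite. For a group $B\subseteq\mathcal{C}_L$ and $0\le r\le\sum_{a\in B}c_a^L$, let $p^L_{B,r}$ be the law of $x-m_B$ under $p_{B,|m_B|+r}$. Admissible allocations respect the priority, so $0\le x_a-m_a\le c_a^L$. Thus $p^L$ is a tie-breaking rule, and it inherits both axioms.

Now let $L$ be the marginal level for $A$ and $h$. The awards outside $B=A\cap\mathcal{C}_L$ are determined by the priority. By Consistency, $x_B-m_B$ has law $p^L_{B,r}$, where $r$ is the number of units left for $L$. So $p$ is the stated composition.

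Finally, let $u,v\in L$ and $u\succsim v$. An admissible allocation for the pair that serves $u$ and not $v$ must serve all units above $L$ and none below. Subtracting $m$ gives an admissible allocation for $p^L$. Flatness therefore follows from Lemma \ref{lem:priority}(b).\eop

\subsubsection*{Flat rules}

In the next three lemmas, $p$ is also flat. Thus any two claimants have a common rival. We agree that $0$ is the only multiple of $\infty$.

Let $a,b$ be rivals and $1\le x\le c_a$. Since $(a,x)\succsim(b,1)$, some $(a{:}x',\,b{:}0)$ with $x'\ge x$ is admissible. Moving down, we find that
\begin{equation}
(a{:}x,\,b{:}0)\text{ is admissible for all }0\le x\le c_a. \label{eq:zero}
\end{equation}
Moving up by one unit from $(a{:}0,\,b{:}c_b)$, we find that
\begin{equation}
(a{:}1,\,b{:}c_b)\text{ is admissible if }c_b<\infty. \label{eq:full}
\end{equation}
By (\ref{eq:zero}) and Lemma \ref{lem:compare}(a), adding a new member with award $0$ to an admissible allocation keeps it admissible.

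\begin{lemma}\label{lem:support}
There is $q\in\{1,2,\dots,\infty\}$ such that every finite capacity is a multiple of $q$, and an allocation is admissible if and only if at most one of its awards is not a multiple of $q$.
\end{lemma}

\pf By Lemmas \ref{lem:exchange} and \ref{lem:compare}(a), it is enough to consider pairs. If no admissible allocation for a pair has two positive awards, then (\ref{eq:zero}) and (\ref{eq:full}) prove the lemma with $q=\infty$. Otherwise, let $q+1$ be the least total of such an allocation. By (\ref{eq:full}), all capacities are at least $q$.

\emph{Step 1. For $x,y\le q$, the admissibility of $(a{:}x,\,b{:}y)$ does not depend on the rivals $a,b$.} Suppose that it is admissible, and let $d$ be a rival of both. Add $d{:}0$ and exchange $(a{:}x,\,d{:}0)$ for $(a{:}0,\,d{:}x)$. This shows that $(d{:}x,\,b{:}y)$ is admissible. Doing so once or twice, we can replace $a$ by any rival of $b$. Likewise, we can replace $b$ by any rival of $a$. Since there are three names, such replacements lead to every ordered pair of rivals.

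\emph{Step 2. If $0<x,y<q$, then $(x,y)$ is not admissible.} Otherwise, move down one unit at a time. The last allocation with two positive awards has one award equal to $1$ and the other below $q$. Its total is at most $q$, which contradicts the definition of $q$.

\emph{Step 3. If $0\le y\le q$, then $(q,y)$ is admissible.} Take an admissible allocation with two positive awards and total $q+1$. Moving down by one unit makes one award vanish, so the awards were $q$ and $1$. By Step 1, $(q,1)$ is admissible for all rivals.

Suppose now that $(a{:}q,\,b{:}y)$ is admissible and $1\le y<q$. Moving up by one unit gives $(q,y+1)$ or $(q+1,y)$. In the second case, add a common rival $d$ with award $0$, and exchange $(a{:}q+1,\,d{:}0)$ for $(a{:}q,\,d{:}1)$. Then $(b{:}y,\,d{:}1)$ is admissible, contrary to Step 2. So $(q,y+1)$ is admissible.

\emph{Step 4. For all rivals $d,b$ and all $y\le c_b$, the allocation $(d{:}q,\,b{:}y)$ is admissible.} We use induction on $y$, the case $y\le q$ being Step 3. Let $y>q$, and let $a$ be a rival of $b$ and $d$. By the induction hypothesis and Lemma \ref{lem:compare}(a), $(a{:}q,\,b{:}y-q,\,d{:}q)$ is admissible. Exchange $(a{:}q,\,b{:}y-q)$ for $(a{:}0,\,b{:}y)$, and restrict to $\{b,d\}$.

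\emph{Step 5.} By Step 4, adding a new member with award $q$ also preserves admissibility. Let $a,b,d$ be pairwise rivals and $q\le x\le c_a$. Both $(a{:}x,\,d{:}0)$ and $(a{:}x-q,\,d{:}q)$ are admissible. Therefore, each of the following allocations is admissible if and only if the next one is:
\[
(a{:}x,\,b{:}y),\qquad(a{:}x,\,b{:}y,\,d{:}0),\qquad(a{:}x-q,\,b{:}y,\,d{:}q),\qquad(a{:}x-q,\,b{:}y).
\]
So admissibility for a pair depends only on the residues of the awards modulo $q$. By (\ref{eq:zero}) and Step 2, it holds exactly when one of the residues is $0$. If $q\ge2$, then (\ref{eq:full}) shows that $q$ divides each finite capacity.\eop

\begin{lemma}\label{lem:weights}
There are weights $f_a(j)>0$, with $f_a(0)=1$, such that $p_{A,h}(x)$ is proportional to $\prod_{a\in A}f_a(x_a)$ on the admissible allocations with total $h$.
\end{lemma}

\pf We use the following observation twice.

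\begin{itemize}
\item[($*$)] If a function on the rivals of $a$ takes equal values at any two that are rivals of each other, then it is constant.
\end{itemize}

\noindent Indeed, two rivals of $a$ with the same name have a common rival that is also a rival of $a$.

Fix an integer $r$ with $1\le r\le q$. For rivals $a,b$, put
\[
\sigma(a,b)=\frac{p_{\{a,b\}}(a{:}r,\,b{:}0)}{p_{\{a,b\}}(a{:}0,\,b{:}r)}.
\]
For pairwise rivals $a,b,d$, apply Lemma \ref{lem:exchange} to the three allocations that give $r$ to one of them and $0$ to the others. This yields $\sigma(a,b)\sigma(b,d)=\sigma(a,d)$. Fix a claimant $e$, and put $f_b(r)=\sigma(b,e)$ for every rival $b$ of $e$. If $a$ has the name of $e$, put $f_a(r)=\sigma(a,b)f_b(r)$, which by ($*$) does not depend on the rival $b$. Then $\sigma(a,b)=f_a(r)/f_b(r)$ for all rivals $a,b$.

For $q<x\le c_a$, define recursively
\[
f_a(x)=f_a(x-q)\,f_d(q)\,\frac{p_{\{a,d\}}(a{:}x,\,d{:}0)}{p_{\{a,d\}}(a{:}x-q,\,d{:}q)},
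\]
where $d$ is a rival of $a$. If $a,d,d'$ are pairwise rivals, apply Lemma \ref{lem:exchange} to their allocations $(x,0,0)$, $(x-q,q,0)$ and $(x-q,0,q)$. It shows that $d$ and $d'$ give the same value. By ($*$), the definition does not depend on $d$.

Say that two admissible allocations with the same group and total are \emph{matched} if they give the same value to $p_A(x)/\prod_af_a(x_a)$. We must show that any two are matched. By Lemma \ref{lem:exchange}, two that agree outside a subgroup are matched if and only if their restrictions to it are. By Lemma \ref{lem:compare}(b), it is therefore enough to treat a pair $\{a,b\}$. We use induction on the total $h$.

If $h\le q$, the only admissible allocations are $(h,0)$ and $(0,h)$, which are matched by construction. Let $h>q$, and let $d$ be a rival of $a$ and $b$. An admissible $(x,y)$ with total $h$ has an award of at least $q$. Moving $q$ units from that award to $d$ shows, again by construction, that $(x,y,0)$ is matched with some $(x',y',q)$. Here $(x',y')$ is admissible and has total $h-q$. By the induction hypothesis, all such allocations $(x',y',q)$ are matched with each other. Hence so are all the $(x,y,0)$, and so are all the $(x,y)$.\eop

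We say that a rule has \emph{$q$-product form} if its support and its probabilities are as in Lemmas \ref{lem:support} and \ref{lem:weights}. For $q=1$, this is (\ref{eq:LL}). A lumpy P\'olya urn has $q$-product form, with
\begin{equation}
f_a(jq)=\frac{1}{j!}\prod_{i=0}^{j-1}(\alpha_a+\beta i),\qquad
f_a(jq+r)=f_a(jq)\,(\alpha_a+\beta j)\quad(0<r<q), \label{eq:urn}
\end{equation}
where only $j=0$ occurs if $q=\infty$. To see this, note that the denominator in the draw that follows $T$ lumps is $\sum_{a\in A}\alpha_a+\beta T$, whatever the earlier draws were. Moreover, $T!/\prod_aj_a!$ sequences of draws lead to the lump counts $(j_a)$.

\begin{lemma}\label{lem:urn}
If $q\ge2$, then $p$ is a lumpy P\'olya urn.
\end{lemma}

\pf Let $q=\infty$. For a pair $\{a,b\}$ and $h\ge1$, the probabilities of $x_a\ge1$ and of $x_b\ge1$ add up to one. Both are nondecreasing in $h$, so both are constant. Hence $f_a(h)/f_b(h)=f_a(1)/f_b(1)$, and $p$ is the urn with $\alpha_a=f_a(1)$.

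Let $q<\infty$. Put $K_a=c_a/q$ and $F_a(j)=f_a(jq)$. Fix $0<r<q$, and define
\[
s_a(j)=\frac{f_a(jq+r)}{F_a(j)}\quad(0\le j<K_a),\qquad
t_a(j)=\frac{f_a((j-1)q+r)}{F_a(j)}\quad(1\le j\le K_a).
\]
Set also $t_a(0)=0$ and, if $K_a$ is finite, $s_a(K_a)=0$.

Take rivals $a,b$, an integer $0\le T<K_a+K_b$, and the nondecreasing process $Z$ of this pair. All awards in $Z_{Tq}$ and in $Z_{(T+1)q}$ are multiples of $q$. So the $q$ units added between these two totals all go to the same claimant. It follows that $Z_{Tq}$ is obtained by rounding the awards in $Z_{Tq+r}$ down to multiples of $q$, and $Z_{(T+1)q}$ by rounding them up.

For $i+j=T$, the probability that $Z_{Tq+r}$ rounds down to $(iq,jq)$ is proportional to
\[
F_a(i)F_b(j)\,\bigl(s_a(i)+s_b(j)\bigr).
\]
The probability that $Z_{Tq}=(iq,jq)$ is proportional to $F_a(i)F_b(j)$. Hence $s_a(i)+s_b(j)$ depends only on $i+j$. Rounding up shows in the same way that $t_a(i)+t_b(j)$ depends only on $i+j$.

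Comparing $(i+1,j)$ with $(i,j+1)$, we see that every increment of $s_a$ equals every increment of $s_b$, and likewise for $t_a$ and $t_b$. Any two claimants have a common rival. So there are $\gamma>0$, $\alpha_a>0$ and $\beta$, with $\gamma$ and $\beta$ common to all claimants, such that
\[
t_a(j)=\gamma j,\qquad s_a(j)=\gamma(\alpha_a+\beta j).
\]
Recall that $s_a(j)>0$ for $j<K_a$, and that $s_a(K_a)=0$ when $K_a$ is finite. Thus $\beta\ge0$ forces $K_a=\infty$, while $\beta<0$ forces $K_a=\alpha_a/|\beta|$.

Finally, $F_a(j)s_a(j)=F_a(j+1)t_a(j+1)$ for $j<K_a$, so that
\[
\alpha_a+\beta j=(j+1)\frac{F_a(j+1)}{F_a(j)}.
\]
This also holds for finite $j=K_a$ if we put $F_a(K_a+1)=0$. The cases $j=0,1$ show that $\alpha_a$ and $\beta$ do not depend on $r$. Hence the weights are those in (\ref{eq:urn}), except that each $f_a(jq+r)$ carries a factor $\gamma$ that depends only on $r$. This factor is the same for all admissible allocations with a given total, so it cancels.\eop

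\subsubsection*{The results of Section 3}

\noindent\textbf{Proof of Theorem \ref{thm:main}} \emph{(i) is equivalent to (ii).} One direction is trivial, and the other follows from Proposition \ref{prop:expost}.

\emph{(ii) implies (iii).} Use the composition of Lemma \ref{lem:reduce}. If $L$ contains at most two names, $p^L$ is a two-person rule. Otherwise $p^L$ is flat, and so it has $q$-product form. If $q=1$, it is a Luce lottery, and (\ref{eq:PM}) is its Bilateral Monotonicity. If $q\ge2$, it is a lumpy P\'olya urn by Lemma \ref{lem:urn}.

\emph{(iii) implies (ii).} Each tie-breaking rule satisfies Bilateral Monotonicity. For urns, this is because the units are handed out one after another.

Each is also consistent. This is trivial for two-person rules. For a rule of $q$-product form, condition on the awards outside $B$. If they are all multiples of $q$, the allocations that remain possible for $B$ are those with the right total and at most one award that is not a multiple of $q$. Otherwise, the total left for $B$ is a multiple of $q$. Then ``at most one'' means ``none,'' so the same description applies. In both cases, the conditional probabilities are proportional to $\prod_{a\in B}f_a(x_a)$, as required.

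Now consider the composition, with marginal level $L$ for $A$ and $h\ge1$. Condition on an outcome of positive probability outside $B\subseteq A$. This determines the number $r$ of units of $L$ served in $B$.

\begin{itemize}
\item If $r=0$, then $B$ receives exactly its units above $L$. This is also what the rule gives to $B$ for that total.
\item If $r\ge1$, then $L$ is the marginal level for $B$ as well, and (CON) follows from the consistency of $p^L$.
\end{itemize}

Finally, pass from $h$ to $h+1$ in a pair. If the marginal level stays the same, monotonicity follows from that of $p^L$. If it changes, or if $h=0$, the allocation at $h$ is deterministic and all its units are still served at $h+1$.\eop

\noindent\textbf{Proof of Proposition \ref{prop:BY}} \emph{(ii) implies (i).} The rule is anonymous. It is balanced because $(\theta,k)$ is strictly above $(\theta,k+1)$. Each level has a Luce lottery with capacities $1$, for which (\ref{eq:PM}) is automatic. By Theorem \ref{thm:main}, the rule is consistent and resource monotone.

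\emph{(i) implies (ii).} Let $(x,y)$ and $(x',y')$ be admissible for a pair $\{a,b\}$, with totals $h$ and $h+1$. Add claimants $a'$ and $b'$ with the same types as $a$ and $b$ and with new names. Take an admissible allocation of $2h+1$ units among the four. By balancedness and parity, the awards of one type are equal and those of the other differ by one. So $\{a,b\}$ and $\{a',b'\}$ hold $h$ and $h+1$ units in some order.

By anonymity and Lemma \ref{lem:exchange}, we can give $(x,y)$ to one of these pairs and $(x',y')$ to the other. Balancedness then yields $|x'-x|\le1$ and $|y'-y|\le1$. Since $x'+y'=x+y+1$, we get $(x',y')\ge(x,y)$. Thus $p$ satisfies Bilateral Monotonicity, and Lemma \ref{lem:reduce} applies.

If two rivals of the same type share $2k-1$ units, exactly one of their $k$-th units is served. By anonymity, it can be either. So these two units lie in the same level. Hence the priority ignores names, and every level has a flat tie-breaking rule. By (\ref{eq:zero}) and balancedness, all capacities $c_a^L$ equal $1$, so $q=1$. Lemma \ref{lem:weights} now gives the weights, which do not depend on names by anonymity.\eop

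\noindent\textbf{Proof of Proposition \ref{prop:unbiased}} For $h=1$, each of two rivals is served with positive probability. So all first units lie in one level $L$ of the priority of Lemma \ref{lem:priority}, and $L$ is the highest level.

Suppose that $c_a^L$ is finite, and let $b$ be a rival of $a$. Then $c_b^L$ is finite too. Otherwise, the award of $a$ in the pair would stay bounded as $h\to\infty$, contrary to unbiasedness. For $h=c_a^L+c_b^L$, the allocation is $(c_a^L,c_b^L)$, and so
\[
c_a^L/v_a=c_b^L/v_b.
\]
In claims problems, taking $v_b=1$ gives $c_a^L=v_a$. In apportionment problems, taking $v_b/v_a$ irrational gives a contradiction, so all $c_a^L$ are infinite. In both cases $L$ is the only level, and $p$ is flat. The first statement in (ii) now follows from Lemma \ref{lem:support}.

Suppose that $q=1$, and consider the formal power series $\Phi_a(z)=\sum_jf_a(j)z^j$. For rivals $a,b$, unbiasedness gives
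\[
v_b\,\Phi_a'\Phi_b=v_a\,\Phi_a\Phi_b'.
\]
Since $\Phi_a(0)=1$, it follows that $\Phi_a=\exp(v_a\Lambda)$ for a single series $\Lambda=\sum_{k\ge1}\lambda_kz^k$, with $\lambda_1>0$.

In claims problems, $q=1$ because some capacity equals $1$. A claimant with this capacity shows that $\exp\Lambda=1+\lambda_1z$. Hence $\Phi_a=(1+\lambda_1z)^{v_a}$, which proves (i).

In apportionment problems, assume homogeneity. First let $q=1$, and suppose that there is a least $k\ge2$ with $\lambda_k\ne0$. If two rivals with population $v$ share $k$ seats, the first receives them all with probability
\[
\frac{(v\lambda_1)^k/k!+v\lambda_k}{(2v\lambda_1)^k/k!+2v\lambda_k}.
\]
This tends to $1/2$ as $v\to0$ and to $2^{-k}$ as $v\to\infty$, contrary to homogeneity. So $\Lambda=\lambda_1z$, and the lottery is multinomial with probabilities $v_a/v_A$.

Now let $q\ge2$. Then $p$ is an urn with $\beta\ge0$, and the case $h=1$ gives $\alpha_a=\kappa v_a$ for some $\kappa>0$. This settles $q=\infty$. For finite $q$, two rivals with population $v$ who share $2q$ seats receive one lump each with probability $\kappa v/(2\kappa v+\beta)$. Homogeneity forces $\beta=0$, which proves (ii).

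Conversely, the rules described are unbiased, and the lump rules are homogeneous. Each is a lumpy P\'olya urn or a Luce lottery with the log-concave weights $\binom{v_a}{j}$ or $v_a^j/j!$. By Theorem \ref{thm:main}, they are consistent and resource monotone.\eop

\section*{References}

\begin{list}{}{\leftmargin=2em \itemindent=-2em \itemsep=0pt}
\item Balinski, M. L. (1993). The problem with apportionment. \emph{Journal of the Operations Research Society of Japan} 36, 134--148.
\item Balinski, M. L., and H. P. Young (1982). \emph{Fair Representation}. Yale University Press.
\item Bolger, E. M., and W. L. Harkness (1965). Characterizations of some distributions by conditional moments. \emph{Annals of Mathematical Statistics} 36, 703--705.
\item Cator, E., and P. A. Ferrari (2025). Gibbs conditioning principle for log-concave independent random variables. arXiv:2512.24910.
\item Cerreia-Vioglio, S., P. O. Lindberg, F. Maccheroni, M. Marinacci, and A. Rustichini (2021). A canon of probabilistic rationality. \emph{Journal of Economic Theory} 196, 105289.
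\item Efron, B. (1965). Increasing properties of P\'olya frequency functions. \emph{Annals of Mathematical Statistics} 36, 272--279.
\item G\"olz, P., D. Peters, and A. D. Procaccia (2025). In this apportionment lottery, the house always wins. \emph{Operations Research} 74, 390--407. arXiv:2202.11061.
\item Grimmett, G. (2004). Stochastic apportionment. \emph{American Mathematical Monthly} 111, 299--307.
\item Luce, R. D. (1959). \emph{Individual Choice Behavior}. Wiley.
\item Mart\'inez, R., and J. D. Moreno-Ternero (2022). Compensation and sacrifice in the probabilistic rationing of indivisible units. Universidad Pablo de Olavide, WP ECON 22.01.
\item Moulin, H. (2000). Priority rules and other asymmetric rationing methods. \emph{Econometrica} 68, 643--684.
\item Moulin, H. (2002). The proportional random allocation of indivisible units. \emph{Social Choice and Welfare} 19, 381--413.
\item Moulin, H., and R. Stong (2002). Fair queuing and other probabilistic allocation methods. \emph{Mathematics of Operations Research} 27, 1--30.
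\item Moulin, H., and R. Stong (2003). Filling a multicolor urn: an axiomatic analysis. \emph{Games and Economic Behavior} 45, 242--269.
\item Palomares, A., F. Pukelsheim, and V. Ram\'irez (2016). The whole and its parts: on the coherence theorem of Balinski and Young. \emph{Mathematical Social Sciences} 83, 11--19.
\item Szpilrajn, E. (1930). Sur l'extension de l'ordre partiel. \emph{Fundamenta Mathematicae} 16, 386--389.
\item Thomson, W. (2019). \emph{How to Divide When There Isn't Enough}. Cambridge University Press.
\item Young, H. P. (1987). On dividing an amount according to individual claims or liabilities. \emph{Mathematics of Operations Research} 12, 398--414.
\item Young, H. P. (1994). \emph{Equity: In Theory and Practice}. Princeton University Press.
\end{list}

\end{document}
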